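# Universality of High-Dimensional Logistic Regression under Mixing at Any Rate and Two Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmaili Mallory, Huang and Austern (2025) proved Gaussian universality for ridge logistic regression with dependent observations. Their theorems require sub-Gaussian covariates, finite-range dependence or a special β-mixing structure, and a sup-norm constraint on the estimator. For the test risk they also assume a concentration property of the Gaussian minimizer. We prove universality of the training and test risks with only two moments, for β-mixing data at any rate and for high-dimensional linear processes, and without that concentration hypothesis. We then remove the constraint under a condition that holds for the standard augmentation schemes and for vector autoregressions. Counterexamples show that β-mixing cannot be weakened to strong mixing, that the size of dependent blocks cannot grow at any rate, and that the constraint cannot be removed without a further condition.

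## 1 Introduction

When the dimension is proportional to the sample size, exact risk formulas are usually derived for Gaussian data. Universality theorems transfer them to other data with the same first two moments (Hu and Lu, 2022; Montanari and Saeed, 2022; Han and Shen, 2023). Most of these theorems concern independent observations.

Esmaili Mallory, Huang and Austern (2025), henceforth EHA, extended the principle to dependent observations in logistic regression. Their Theorem 1, and its extension beyond block dependence, have four restrictions.

- *Tails.* The covariates must be sub-Gaussian, although their simulations show universality for exponential and Student covariates.
- *Dependence.* The data must be block dependent, $m$-dependent, or a β-mixing linear process with scalar coefficients and $\sum_m\beta(m)^r<\infty$ for some $r<1$.
- *The constraint.* The risk is minimized over a set $\mathcal S_p$ of vectors with small sup-norm. The estimator used in practice is not shown to lie in this set.
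- *The test risk.* The prediction variance of the Gaussian minimizer is assumed to converge (their Assumption 7).

EHA leave the first three to future work. This paper addresses all four, and shows where universality stops.

### 1.1 Model Overview

We observe covariates $x_i\in\mathbb R^p$ and labels $y_i\in\{\pm1\}$ for $i\le n$, where $p/n\to\kappa\in(0,\infty)$. The labels are
$$y_i=\operatorname{sgn}(s_i-\varepsilon_i),$$
where $s_i$ is a latent score and $\varepsilon_i$ is noise. In the usual logistic model, $s_i=x_i^\top\theta^*$ and $\varepsilon_i$ is logistic. In data augmentation, $s_i$ is the score of the original point from which $x_i$ was made.

Let $\ell(t)=\log(1+e^{-t})$. For fixed $\lambda>0$ and deterministic weights $\omega_i\in[0,1]$, the empirical risk of the dataset $\mathbf X$ is
$$\hat R_n(\theta;\mathbf X)=\frac1n\sum_{i=1}^n\omega_i\,\ell(y_ix_i^\top\theta)+\frac\lambda2\|\theta\|^2 .$$
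This is the risk of EHA under the rescaling $x_i=\sqrt n X_i$, $\theta=\beta/\sqrt n$.

### 1.2 Summary of Results

(i) *Universality.* Under the pointwise Gaussian approximation used by EHA, two moments suffice for universality of both risks. The data may be β-mixing at any rate, or a linear process with matrix coefficients (Theorem 1). The main step is a finite-sample decoupling inequality (Theorem 2).

(ii) *The unconstrained estimator.* Universality holds over all of $\mathbb R^p$ if no single coordinate is correlated with a function of the delocalized projections (Theorem 3). This covers sign flipping, cropping, permutations and vector autoregressions (Corollary 5).

(iii) *Limits.* Four counterexamples show that hypotheses of these theorems cannot be deleted (Theorem 4).

## 2 Definitions

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm. Given a nonempty closed convex set $\mathcal C$, let $\hat\theta(\mathbf X)$ and $V(\mathbf X)$ be the minimizer and the minimum of $\hat R_n(\cdot\,;\mathbf X)$ over $\mathcal C$. We compare estimators through the statistics
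$$\mathcal Q=\{\theta\mapsto\theta^\top A\theta+b^\top\theta:\ A=A^\top,\ \|A\|\le1,\ \|b\|\le1\}.$$

For a test point $(x_0,s_0,\varepsilon_0)$, the test risk is $R_{\rm test}(\theta)=\mathbb E\,\ell_{\rm test}(x_0^\top\theta,s_0)$. Replacing $(x_0,s_0)$ by a centered Gaussian vector with the same covariance defines $R^G_{\rm test}$. The 0–1 loss corresponds to $\ell_{\rm test}(a,b)=\mathbb P(a\operatorname{sgn}(b-\varepsilon_0)\le0)$.

Let $\beta(U,W)$ be the total variation distance between the law of $(U,W)$ and the product of its marginals. The β-mixing coefficient of a sequence $(W_i)_{i\le n}$ is
$$\beta_n(m)=\max_t\ \beta\big((W_i)_{i\le t},(W_i)_{i>t+m}\big).$$
The strong mixing coefficient $\alpha_n(m)$ is the supremum of $|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|$ over events of the same past and future (Bradley, 2005).

Write $w_i=(x_i,s_i)$. The **Gaussian surrogate** $\mathbf G$ replaces $(w_i)_{i\le n}$ by a centered Gaussian process with the same covariance, and keeps the law of the noise.

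Cut $\{1,\dots,n\}$ into consecutive blocks of length $k$, the last possibly shorter. The **block version** $W^{[k]}$ of a sequence $W$ has independent blocks, each distributed as the corresponding block of $W$. Thus $\mathbf G^{[k]}$ matches the covariances within blocks.

Finally, $\mathcal S$ is a symmetric convex compact subset of $\mathbb R^p$ inside a ball of fixed radius $R$. An example is the set of EHA,
$$\mathcal S_p=\big\{\theta:\ \|\theta\|\le \mathsf L\sqrt{p/n},\ \ \|\theta\|_\infty\le\mathsf L\,p^{(1-\mathsf r)/2}/\sqrt n\big\},\qquad 0<\mathsf r<1/8 .$$
A **$k$-projection** is a variable $U=\sum_{i\in I}(x_i^\top\theta_i+c_is_i)$, where $I$ is an interval of at most $k$ indices, and $\theta_i\in\mathcal S$ and $c_i\in[-1,1]$ are deterministic.

## 3 Universality of the Risks Under Weak Dependence

We state the assumptions and the theorem first, and discuss them in Section 3.1. All laws may depend on $n$ unless they are called fixed.

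**Assumption 1 (Dependence).** One of the following holds.

(i) The sequence $(x_i,y_i)$ satisfies $\lim_{m\to\infty}\limsup_n\beta_n(m)=0$.

(ii) The $\varepsilon_i$ are independent and $w_i=\sum_{j\ge0}A_{ij}\zeta_{i-j}$. Here the $\zeta_t$ are independent centered vectors with covariance $\preceq I$, and $\|A_{ij}\|\le a_j$ for a fixed sequence with $\sum_j ja_j<\infty$.

**Assumption 2 (Labels).** The vector $(\varepsilon_i)$ is independent of $(w_i)$. Every $\varepsilon_i$ has the same fixed law, which has a bounded density.

**Assumption 3 (Two moments).** We have $\mathbb Ew_i=0$ and $\mathbb Ew_iw_i^\top\preceq KI$ for a fixed $K$.

**Assumption 4 (Gaussian approximation).** For every fixed $k$, the bounded-Lipschitz distance between the law of $U$ and $\mathcal N(0,\operatorname{Var}U)$ tends to zero, uniformly over $k$-projections $U$.

**Assumption 5 (Test point).** The test point is independent of the training data. Viewed as a dataset of size one, it satisfies Assumptions 2–4.

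**Theorem 1 (Universality).** *Let Assumptions 1–4 hold, and let $\mathcal C\subseteq\mathcal S$. Under any coupling of the datasets:*

(a) $\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\ \mathbb E\,|V(\mathbf X)-V(\mathbf G^{[k]})|=0.$

(b) $\displaystyle\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{q\in\mathcal Q}\mathbb E\,|q(\hat\theta(\mathbf X))-q(\hat\theta(\mathbf G^{[k]}))|=0.$

(c) *Under Assumption 5,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \mathbb E\,|R_{\rm test}(\hat\theta(\mathbf X))-R^G_{\rm test}(\hat\theta(\mathbf G^{[k]}))|=0$$
*for every continuous $\ell_{\rm test}$ of at most quadratic growth. The same holds for the 0–1 loss if $\liminf_n\mathbb E(x_0^\top\hat\theta(\mathbf X))^2>0$.*

(d) *Suppose also that $(\varepsilon_i)$ is β-mixing in the sense of Assumption 1(i), and that*
$$\lim_{m\to\infty}\limsup_{n\to\infty}\ \max_i\sum_{j:\,|j-i|>m}\|\operatorname{Cov}(w_i,w_j)\|=0.\tag{S}$$
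*Then* (a)–(c) *hold with $\mathbf G$ in place of $\mathbf G^{[k]}$, and with no limit in $k$.*

Dependence is handled by the following inequality. It needs no Gaussian approximation, no centering and no sup-norm constraint. We apply it to $z_i=y_ix_i$.

**Theorem 2 (Decoupling).** *Let $Z=(z_i)_{i\le n}$ satisfy $\mathbb Ez_iz_i^\top\preceq KI$ and have mixing coefficients $\beta_n$. Let $\mathcal C$ be a convex compact subset of the ball of radius $R$, and let $r$ be continuous and $\mu$-strongly convex on $\mathcal C$. Put*
$$V_r(Z)=\min_{\theta\in\mathcal C}\Big\{\frac1n\sum_i\omega_i\ell(z_i^\top\theta)+r(\theta)\Big\}.$$
*For all $1\le m\le k\le n$,*
$$\mathbb E\,\big|V_r(Z)-\mathbb EV_r(Z^{[k]})\big|\le C\Big(\sqrt{\beta_n(m)}+\frac{m^2}k+\sqrt{\frac kn}\Big),$$
*where $C$ depends only on $K,R,\mu$ and an upper bound on $p/n$.*

### 3.1 Discussion of Assumptions

The models of EHA, with logistic noise that is independent or shared within blocks, all fall under part (d).

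- Assumption 4 follows from their Assumption 9. For block dependent data it follows from their Assumption 5, because a bounded window meets boundedly many independent blocks.
- Condition (S) is immediate under finite-range dependence. In their mixing case it follows from Davydov's inequality, which for sub-Gaussian data gives $\|\operatorname{Cov}(w_i,w_j)\|\le C_r\beta_n(|i-j|-1)^r$ for every $r<1$.
- Their Assumption 7 is no longer needed. Only its nondegeneracy part remains, and only for the 0–1 loss.

For a sub-Gaussian test point, the proof of (c) allows any polynomial growth. Part (a) extends to $\lambda=0$, since the penalty is at most $\lambda R^2/2$ on $\mathcal S$.

Assumption 1(ii) is not a special case of 1(i). Consider the Gaussian process $x_t=\rho x_{t-1}+\zeta_t$ with $0<\rho<1$ and standard innovations. The statistic $x_t^\top x_{t+m+1}/p$ has a nonzero limit, whereas for independent copies it tends to zero. Hence $\beta_n(m)\to1$ for every $m$, and this basic model is not β-mixing uniformly in the dimension.

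## 4 Extension to the Unconstrained Estimator

Comparison with $\theta=0$ shows that the minimizer over $\mathbb R^p$ has norm at most $R/2$, where now $R=2\sqrt{2\log2/\lambda}$. Put $\mathcal S(\delta)=\{\theta:\|\theta\|\le R,\ \|\theta\|_\infty\le\delta\}$.

**Assumption 6.** For every sequence $\delta_n\to0$, the following hold with $\mathcal S=\mathcal S(\delta_n)$.

(i) Assumption 4 holds. For statements about the test risk, so does Assumption 5.

(ii) For every fixed $k$, $\ \sup|\mathbb E[x_{ij}f(U)]|\to0$. The supremum is over $k$-projections $U$, indices $i$ in the interval of $U$, coordinates $j\le p$, and 1-Lipschitz functions $f$.

Part (i) is stronger than Gaussian approximation on $\mathcal S_p$. It is what Lindeberg's theorem gives for independent coordinates. Part (ii) says that no single coordinate predicts a function of the delocalized projections. Neither part refers to an estimator.

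**Theorem 3 (Unconstrained universality).** *Let $\mathcal C=\mathbb R^p$, and let Assumptions 1–3 hold. Then $\|\hat\theta(\mathbf X)-\mathbb E\hat\theta(\mathbf X)\|_\infty\to0$ in probability. If Assumption 6 also holds, then $\|\hat\theta(\mathbf X)\|_\infty\to0$ in probability, and conclusions* (a)–(d) *of Theorem 1 hold.*

## 5 Limits of Universality

In this section $\omega_i=1$, and $\mathsf L$ is large enough that the signals below lie in $\mathcal S_p$. We say that *universality fails* if $\liminf_n|\mathbb EV(\mathbf X)-\mathbb EV(\mathbf G)|>0$ for all sufficiently large $\lambda$.

**Theorem 4 (Counterexamples).** *For every $\kappa>0$, universality fails for some dataset in each of the following classes.*

(a) ***Strong mixing.*** *The model is logistic and $\mathcal C=\mathcal S_p$. The rows are uncorrelated with law $\mathcal N(0,I)$, Assumption 4 holds, and $\alpha_n(0)\to0$.*

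(b) ***Growing blocks.*** *The model is logistic and $\mathcal C=\mathcal S_p$. The rows are uncorrelated with law $\mathcal N(0,I)$, and form independent blocks of any prescribed length $k_n\to\infty$. The sums $\sum_ix_i^\top\theta_i$ are asymptotically Gaussian, uniformly over $\sum_i\|\theta_i\|^2\le1$.*

(c) ***No constraint.*** *The model is logistic and $\mathcal C=\mathbb R^p$. The rows are i.i.d., sub-Gaussian and isotropic, and Assumption 6(i) holds.*

(d) ***Full covariance.*** *Assumptions 1(i) and 2–4 hold, the noise is i.i.d. shifted logistic, and $\mathcal C=\mathcal S_p$.*

In (a)–(c) we have $\mathbf G^{[k]}=\mathbf G$. Part (a) shows that Theorem 1 does not extend to strong mixing. Part (b) shows that the fixed block size in EHA cannot be relaxed unless the blocks mix internally. Part (c) shows that their hypotheses do not give universality over $\mathbb R^p$, so Assumption 6(ii) cannot be deleted. Part (d) shows that (S) cannot be deleted from Theorem 1(d), which is why the general statement uses $\mathbf G^{[k]}$.

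## 6 Applications to Data Augmentation and Time Series

Let $(\zeta_t)$ be i.i.d. vectors in $\mathbb R^p$ with independent centered coordinates. Assume that the squared coordinates are uniformly integrable over all coordinates and all $n$. Any fixed law with finite variance qualifies. Let $\|\theta^*\|=O(1)$ and $\|\theta^*\|_\infty\to0$.

**Data augmentation.** Fix $k_0$. Set $x_i=\phi_i\zeta_{\lceil i/k_0\rceil}$ and $s_i=\zeta_{\lceil i/k_0\rceil}^\top\theta^*$. Each original point has one independent logistic noise variable, shared by its copies. The test covariate is distributed as $\zeta_1$. The $\phi_i$ are i.i.d., independent of everything else, and of one of the following types:

- independent random sign flips on a fixed set of coordinates;
- cropping, which sets to zero a uniformly random set of coordinates of given size;
- independent uniform permutations within the groups of a fixed partition, where the coordinates in each group have equal variance.

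**Vector autoregression.** Let $x_t=Ax_{t-1}+\zeta_t$ be stationary, where all absolute row and column sums of $A$ are at most a fixed $\rho<1$. Let $s_t=x_t^\top\theta^*$, with i.i.d. logistic noise. The test covariate has the stationary law.

In both models the test score is $s_0=x_0^\top\theta^*$.

**Corollary 5.** *In these models, the conclusions of Theorem 1(d) hold for the unconstrained estimator.*

The corollary includes the exponential, gamma and $t_3$ coordinate laws that EHA simulate. It puts no condition on the sizes of the permutation groups.

## 7 Related Literature

*Independent observations.* Hu and Lu (2022) treat random features by swapping rows. Montanari and Saeed (2022) introduce the pointwise Gaussian approximation, prove universality for sub-Gaussian rows, and give conditions under which the constraint can be removed. Han and Shen (2023) and Han (2024) treat independent entries. Lahiry and Sur (2024) and Tsuda and Imaizumi (2024) allow block dependence among the coordinates of a row. Koehler and Sohn (2026) avoid a delocalization constraint for the squared loss in ellipsoid fitting, under an eighth-moment condition.

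*Dependent observations.* The closest work is EHA. Huang, Orbanz and Austern (2022) study data augmentation under stability conditions. Moniri and Hassani (2024) prove universality for ridge regression with linearly dependent covariates, and Lahiry and Tieplova (2026) analyze ridge regression with Gaussian autoregressive rows. These last two works use random matrix methods for least squares. We know of no earlier universality theorem in this regime for general β-mixing data.

*Breakdown of universality.* A few non-Gaussian directions can change the risk (Montanari and Saeed, 2022; Mai and Liao, 2024; Wen et al., 2025), and Theorem 4(c) is an instance of this known mechanism. Yaakoubi et al. (2026) and Zhang et al. (2026) describe the resulting risks for independent observations, the latter under a Poincaré inequality. Takanami et al. (2026) describe non-Gaussian universality classes for heavy-tailed entries.

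## 8 Proof Overview

*Decoupling.* The classical approach couples a mixing sequence with independent blocks (Berbee, 1979; Yu, 1994). The coupling fails on a small fraction of rows. Those rows may align with the minimizer, and since the loss is unbounded they could dominate the risk. We therefore keep the penalty $(|z_i^\top\theta|-T)_+$ on every row whose own loss has not yet been swapped in. Each swap then costs at most $1+T$ per row, whether or not the coupling succeeds. The penalty is cheap at the start, because the minimizer of an independent dataset is available as a competitor.

*Gaussian comparison.* We use the Gibbs measure and polynomial approximation of Montanari and Saeed (2022), with two changes. We swap whole blocks. We also integrate over $\mathcal C$ instead of a net, and bound the smoothing error by the shrinking argument of Blum and Kalai (1999). This removes the need for an operator norm bound on the data, and with it the need for sub-Gaussian tails.

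*The estimator.* As in Hu and Lu (2022), statistics of the minimizer are recovered by perturbing the penalty. Their concentration shows that the fluctuations of $\hat\theta$ are delocalized. Prékopa's theorem and Assumption 6(ii) then rule out a large coordinate in its mean.

## 9 Conclusion and Future Work

Two moments and β-mixing at any rate suffice for universality in ridge logistic regression, while strong mixing does not. Three questions remain open here. The example in Theorem 4(d) uses imbalanced labels, and we do not know whether (S) is needed for i.i.d. symmetric noise. Assumption 6(ii) cannot be deleted, but we do not show that it is necessary for every model. Finally, Theorem 2 is quantitative, but our Gaussian comparison gives no rate.

## References

- H. Berbee (1979). *Random Walks with Stationary Increments and Renewal Theory.* Math. Centre Tracts 112.
- A. Blum and A. Kalai (1999). Universal portfolios with and without transaction costs. *Machine Learning* 35.
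- R. Bradley (2005). Basic properties of strong mixing conditions. *Probability Surveys* 2.
- A. Dembo, A. Kagan and L. Shepp (2001). Remarks on the maximum correlation coefficient. *Bernoulli* 7.
- M. Esmaili Mallory, K. H. Huang and M. Austern (2025). Universality of high-dimensional logistic regression and a novel CGMT under dependence with applications to data augmentation. arXiv:2502.15752.
- Q. Han (2024). Entrywise dynamics and universality of general first order methods. arXiv:2406.19061.
- Q. Han and Y. Shen (2023). Universality of regularized regression estimators in high dimensions. arXiv:2206.07936.
- H. Hu and Y. M. Lu (2022). Universality laws for high-dimensional learning with random features. *IEEE Trans. Inf. Theory* 69.
- K. H. Huang, P. Orbanz and M. Austern (2022). Gaussian and non-Gaussian universality of data augmentation. arXiv:2202.09134.
- F. Koehler and Y. Sohn (2026). Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.
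- S. Lahiry and P. Sur (2024). Universality in block dependent linear models with applications to nonparametric regression. arXiv:2401.00344.
- S. Lahiry and D. Tieplova (2026). Inference in high-dimensional time series regression models. arXiv:2611.39476.
- X. Mai and Z. Liao (2024). The breakdown of Gaussian universality in classification of high-dimensional linear factor mixtures. arXiv:2410.05609.
- B. Moniri and H. Hassani (2024). Asymptotics of linear regression with linearly dependent data. arXiv:2412.03702.
- A. Montanari and B. Saeed (2022). Universality of empirical risk minimization. arXiv:2202.08832.
- A. Prékopa (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.
- K. Takanami, T. Takahashi and Y. Kabashima (2026). Asymptotic analysis of empirical risk minimization on entry-wise i.i.d. heavy-tailed data. arXiv:2610.07637.
- T. Tsuda and M. Imaizumi (2024). Universality of estimators for high-dimensional linear models with block dependency. arXiv:2410.19244.
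- G. Wen, H. Hu, Y. M. Lu, Z. Fan and T. Misiakiewicz (2025). When does Gaussian equivalence fail and how to fix it. arXiv:2512.03325.
- C. Yaakoubi, C. Louart, M. Tiomoko and Z. Liao (2026). Characterization of Gaussian universality breakdown in high-dimensional empirical risk minimization. arXiv:2604.03146.
- B. Yu (1994). Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22.
- T. Zhang, C. Louart, M. Tiomoko and Z. Liao (2026). An asymptotic one-sample surrogate for non-Gaussian ERM with general convex regularization. arXiv:2611.27754.

---

# Appendix

Appendix A fixes notation and lists standard tools. Appendices B–E prove Theorems 2, 1, 3 and 4, in that order. Appendix F proves Corollary 5.

## A Additional Notation and Standard Tools

For a set of indices $I$, write $Z_I=(z_i)_{i\in I}$ and $L_I(\theta;Z)=\sum_{i\in I}\omega_i\ell(z_i^\top\theta)$. The loss $\ell$ is convex and 1-Lipschitz, and $0\le\ell(t)\le1+|t|$. Constants $C$ do not depend on $n,k,m$.

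**(T1) Berbee's lemma.** Given random vectors $U$ and $W$, on an enlarged space there is a copy $\tilde U$ of $U$, independent of $W$, with $\mathbb P(\tilde U\ne U)=\beta(U,W)$. Given $U_1,\dots,U_N$, there are mutually independent copies $\tilde U_b$ with $\mathbb P(\tilde U_b\ne U_b)\le\beta(U_b,(U_a)_{a<b})$.

**(T2) Efron–Stein.** If $f$ is a function of independent variables and $f_b$ does not depend on the $b$-th one, then $\operatorname{Var}f\le\sum_b\mathbb E(f-f_b)^2$.

**(T3) Prékopa's theorem.** If $F(t,\theta)$ is jointly convex and $\mathcal C$ is a convex body, then $t\mapsto-\log\int_{\mathcal C}e^{-F(t,\theta)}d\theta$ is convex.

**(T4) Symmetrization and contraction.** If $u_1,\dots,u_n\in\mathbb R^p$ are independent and $\mathbb Eu_iu_i^\top\preceq a^2I$, then
$$\mathbb E\sup_{\|\theta\|\le1}\frac1n\sum_i|u_i^\top\theta|\le a\big(1+2\sqrt{p/n}\big).$$

**(T5) Stability.** If $f$ and $f+h$ are $\mu$-strongly convex on a convex compact set and $h$ is $\Lambda$-Lipschitz, their minimizers are within distance $\Lambda/\mu$.

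## B Proof of Theorem 2

For an interval $I$, let $I^+$ be the set of indices within distance $m$ of $I$. Then
$$\beta\big(Z_I,Z_{(I^+)^c}\big)\le3\beta_n(m).\tag{1}$$
Indeed, the joint law of $Z_I$ and of the left and right parts of $Z_{(I^+)^c}$ is within $2\beta_n(m)$ of the product of its three marginals. The two outer parts are within $\beta_n(m)$ of being independent.

**Lemma 6.** *Let $Z$ and $Z'$ be independent. Suppose that both satisfy the moment bound of Theorem 2, that both have mixing coefficient at most $\beta>0$ at lag $m$, and that they have the same law on each block. Then every nondecreasing 1-Lipschitz function $\varphi$ satisfies*
$$\mathbb E\varphi(V_r(Z))\le\mathbb E\varphi(V_r(Z'))+C(\sqrt\beta+m^2/k).$$

*Proof.* **Step 1: the hybrids.** Let $B_1,\dots,B_N$ be the blocks, so $N\le2n/k$. Fix $T\ge1$ and put $\psi(t)=(|t|-T)_+$. For $0\le b\le N$, define
$$F_b(\theta)=nr(\theta)+\sum_{a\le b}L_{B_a}(\theta;Z)+\sum_{a>b}\Big[L_{B_a}(\theta;Z')+\sum_{i\in B_a}\psi(z_i^\top\theta)\Big],\qquad H_b=\min_{\mathcal C}F_b .$$
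Then $H_N=nV_r(Z)$. Evaluate $F_0$ at the minimizer for $Z'$, which is independent of $Z$. Since $\psi(t)\le t^2/T$,
$$\mathbb E\varphi(H_0/n)\le\mathbb E\varphi(V_r(Z'))+KR^2/T.\tag{2}$$
Since $\ell\le1+T+\psi$ and all losses are nonnegative, we always have
$$H_b\le H_{b-1}+(1+T)k.\tag{3}$$

**Step 2: the core of a block.** Fix $b$ and put $B=B_b$. Let $F$ be the sum of $nr$ and all terms of $F_b$ with index outside $B$. It is a function of $(Z_{B^c},Z'_{B^c})$.

Let $A$ be $B$ with its first $m$ and last $m$ indices removed; it may be empty. Then $A^+\subseteq B$, and $B\setminus A$ is a union of two intervals $I_1,I_2$ of length at most $m$. For an array $W$ indexed by $A$, put $h(W)=\min_{\mathcal C}\{F+L_A(\cdot\,;W)\}$. Let $\theta_A$ attain $h(Z_A)$. Then
$$H_{b-1}\ge h(Z'_A),\qquad H_b\le h(Z_A)+\sum_{i\in I_1\cup I_2}(1+|z_i^\top\theta_A|).\tag{4}$$

**Step 3: the boundary.** Fix $I\in\{I_1,I_2\}$. Delete from $F+L_A(\cdot\,;Z)$ every term that contains some $z_j$ with $j\in I^+$, and let $\theta_I$ minimize the rest. This vector is a function of $(Z_{(I^+)^c},Z')$.

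The deleted terms sum to a $\Lambda_I$-Lipschitz function, where $\Lambda_I=\sum_{j\in I^+}\|z_j\|$. By (T5), $\|\theta_A-\theta_I\|\le\Lambda_I/(\mu n)$. Hence
$$\sum_{i\in I}|z_i^\top\theta_A|\le\sum_{i\in I}|z_i^\top\theta_I|+\frac{\Lambda_I^2}{\mu n},\qquad\text{and}\qquad\mathbb E\Lambda_I^2\le9m^2Kp.\tag{5}$$

**Step 4: coupling.** By (1) and (T1), choose copies $\tilde Z_A$ and $\tilde Z'_A$ of $Z_A$ and $Z'_A$, each independent of $F$. For $I=I_1,I_2$, choose a copy $\tilde Z_I$ of $Z_I$ that is independent of $\theta_I$. The event $E$ that all four copies equal their originals can be arranged to satisfy $\mathbb P(E^c)\le12\beta$. Put
$$D=\varphi(h(\tilde Z_A)/n)-\varphi(h(\tilde Z'_A)/n),\qquad\Xi=\sum_{I\in\{I_1,I_2\}}\Big(m+\sum_{i\in I}|\tilde z_i^\top\theta_I|+\frac{\Lambda_I^2}{\mu n}\Big).$$
Using (4) and (5) on $E$, and (3) on $E^c$, we obtain
$$\varphi(H_b/n)-\varphi(H_{b-1}/n)\le\mathbf 1_ED+\frac\Xi n+\mathbf 1_{E^c}\frac{(1+T)k}n .$$
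Independence and (5) give $\mathbb E\Xi\le Cm^2$.

The pairs $(F,\tilde Z_A)$ and $(F,\tilde Z'_A)$ have the same law, so $\mathbb ED=0$. If $\theta_F$ minimizes $F$, then $0\le h(W)-\min F\le L_A(\theta_F;W)$. For both copies the right side has $L^2$ norm at most $Ck$. Thus $\|D\|_{L^2}\le Ck/n$, and
$$\mathbb E[\mathbf 1_ED]=-\mathbb E[\mathbf 1_{E^c}D]\le Ck\sqrt\beta/n .$$

Summing over $b$ and adding (2) bounds the total error by $C(\sqrt\beta+m^2/k+T\beta+1/T)$. We may assume $\beta\le1$, and we take $T=\beta^{-1/2}$. ∎

A cut meets at most one block, so the mixing coefficients of $Z^{[k]}$ are at most those of $Z$. Lemma 6 therefore applies to $Z$ and an independent $Z^{[k]}$ in both orders. If $\beta_n(m)=0$, let $\beta\downarrow0$. Since $|t-c|$ is a difference of two nondecreasing 1-Lipschitz functions, for every $c$ we get
$$\mathbb E|V_r(Z)-c|\le\mathbb E|V_r(Z^{[k]})-c|+C\big(\sqrt{\beta_n(m)}+m^2/k\big).$$

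Deleting a block $B$ from $Z^{[k]}$ lowers $nV_r$ by an amount between $0$ and $L_B(\theta^{-B};Z^{[k]})$. Here $\theta^{-B}$ is the new minimizer, which is independent of the deleted block. By (T2),
$$\operatorname{Var}V_r(Z^{[k]})\le Ck/n.\tag{6}$$
Taking $c=\mathbb EV_r(Z^{[k]})$ proves Theorem 2. ∎

## C Proof of Theorem 1

Let $Z=(y_ix_i)$, and let $Z^G$ be the same array for $\mathbf G$. We use the penalties
$$\mathcal R=\big\{\tfrac\lambda2\|\theta\|^2+tq(\theta):\ q\in\mathcal Q,\ 0\le t\le\lambda/4\big\}.$$
They are $\lambda/2$-strongly convex and uniformly bounded on the ball of radius $R$.

### C.1 Reduction to independent blocks

**Lemma 7.** *Under Assumptions 1–3,*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{\mathcal C,\ r\in\mathcal R}\ \mathbb E|V_r(Z)-\mathbb EV_r(Z^{[k]})|=0,$$
*where $\mathcal C$ ranges over all convex compact subsets of the ball of radius $R$.*

*Proof.* Under Assumption 1(i), apply Theorem 2 with $m=\lfloor k^{1/3}\rfloor$.

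Under Assumption 1(ii), take the same $m$. Let $u_{ij}$ be the $x$-component of $A_{ij}\zeta_{i-j}$, and put $z_i^{(m)}=y_i\sum_{j\le m}u_{ij}$, keeping the true labels. For fixed $j$, the $u_{ij}$ are independent over $i$. So (T4) gives
$$\mathbb E|V_r(Z)-V_r(Z^{(m)})|\le C\sum_{j>m}a_j .$$
The same bound holds for the block versions, built from an independent copy of the process for each block.

Now fix $t$ and resample all $\zeta_u$ with $u\le t$. This produces a copy of $(z_i^{(m)})_{i>t+m}$ that is independent of $(z_i^{(m)})_{i\le t}$. Only the labels can change. Since the noise has a bounded density, $y_i$ changes with probability at most $C\sum_{j\ge i-t}a_j$. Hence $Z^{(m)}$ has $\beta_n(m)\le C\sum_{j>m}ja_j$. Apply Theorem 2 to $Z^{(m)}$. ∎

### C.2 Gaussian comparison for independent blocks

Let $\nu$ be the uniform probability measure on $\mathcal C$, within its affine hull. For a continuous convex function $F$ and $\alpha\ge1$, put
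$$\Phi_\alpha(F)=-\frac1{\alpha n}\log\int e^{-\alpha nF}d\nu .$$
Then
$$0\le\Phi_\alpha(F)-\min_{\mathcal C}F\le\frac1\alpha\Big(\int F\,d\nu-\min_{\mathcal C}F\Big)+\frac{p\log\alpha}{\alpha n}.\tag{7}$$
To see this, let $\theta_0$ be a minimizer and restrict the integral to $(1-1/\alpha)\theta_0+\mathcal C/\alpha$. The change of variables costs a factor of at most $\alpha^p$. Convexity of $F$ and Jensen's inequality then give the upper bound.

For the empirical risks below, Assumption 3 bounds the expectation of the right side of (7) by
$$e_\alpha:=C(1+\log\alpha)/\alpha .$$

**Lemma 8.** *Let Assumptions 2–4 hold. Fix $k$, $J$ and a bounded continuous function $f$. Uniformly over blocks $B$ and matrices $\Theta$ with $J$ columns in $\mathcal S$,*
$$\mathbb Ef(\omega_B,Z_B\Theta)-\mathbb Ef(\omega_B,Z^G_B\Theta)\to0 .$$
*If Assumption 6(ii) holds for $\mathcal S$, then also $\mathbb E[z_{ij}f(\omega_B,Z_B\Theta)]\to0$, uniformly in addition over $i\in B$ and $j\le p$.*

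*Proof.* Take arbitrary sequences of $B,\Theta,i,j$, and put $N_n=(x_l^\top\Theta,s_l)_{l\in B}$. It suffices to prove the claims along a subsequence of any given subsequence. So we may assume that $|B|$ and the position of $i$ in $B$ are constant. We may also assume that $\omega_B$, $\operatorname{Cov}N_n$, the law of $\varepsilon_B$ and the law of $(x_{ij},N_n)$ converge.

Since $\mathcal S$ is symmetric and convex, every linear functional of $N_n$ is a fixed multiple of a $k$-projection. By Assumption 4 and the Cramér–Wold device, $N_n$ and its Gaussian counterpart have the same limit $N$. The limiting noise is independent of $N$ and its coordinates have no atoms. The map from $(N_n,\varepsilon_B)$ to $Z_B\Theta$ is therefore almost surely continuous at the limit, which proves the first claim.

Let $(\chi,N)$ be the limit of $(x_{ij},N_n)$. The variables $x_{ij}$ are bounded in $L^2$, hence uniformly integrable. Assumption 6(ii), applied to sines and cosines, gives $\mathbb E[\chi e^{\mathrm i\langle t,N\rangle}]=0$ for all $t$. Thus $\mathbb E[\chi\mid N]=0$. The limiting noise is independent of $(\chi,N)$, so the second claim follows. ∎

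**Lemma 9.** *Under Assumptions 2–4, for every fixed $k$,*
$$\sup_{\mathcal C\subseteq\mathcal S,\ r\in\mathcal R}\big|\mathbb EV_r(Z^{[k]})-\mathbb EV_r((Z^G)^{[k]})\big|\to0 .$$

*Proof.* Fix $\alpha$, and replace the blocks by Gaussian blocks one at a time. At the step for block $B$, let $\langle\cdot\rangle$ be the probability measure on $\mathcal C$ whose density is proportional to $\exp(-\alpha[nr+\text{losses of the other blocks}])$. It is independent of both versions of $B$.

The step changes $\Phi_\alpha$ by $(\log Y-\log Y^G)/(\alpha n)$, where
$$Y=\langle e^{-\alpha L_B(\theta;Z)}\rangle\in(0,1],\qquad Y^G=\langle e^{-\alpha L_B(\theta;Z^G)}\rangle\in(0,1].$$
Jensen's inequality gives $0\le-\log Y\le\alpha\langle L_B\rangle$. Hence
$$\mathbb E\log^2Y\le C\alpha^2k^2,\tag{8}$$
and the same holds for $Y^G$.

For an integer $J$, write $Y^J$ as an average over $J$ independent samples from $\langle\cdot\rangle$. Lemma 8 shows that $\mathbb EY^J-\mathbb E(Y^G)^J\to0$, uniformly over the steps, $\mathcal C$ and $r$.

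For $\eta\in(0,1)$, the function $\log(y\vee\eta)$ is a uniform limit of polynomials on $[0,1]$. By (8), replacing $\log Y$ with $\log(Y\vee\eta)$ changes its mean by at most $C\alpha^2k^2/\log(1/\eta)$. Therefore $\mathbb E\log Y-\mathbb E\log Y^G\to0$ uniformly.

There are at most $n$ steps, so the two values of $\mathbb E\Phi_\alpha$ differ by $o(1)$. Apply (7) and let $\alpha\to\infty$. ∎

### C.3 Parts (a)–(c)

Lemmas 7 and 9, together with (6) for the Gaussian blocks, give
$$\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{r\in\mathcal R}\ \mathbb E\big|V_r(Z)-V_r((Z^G)^{[k]})\big|=0$$
under any coupling. This contains (a).

For (b), fix $q\in\mathcal Q$ and write $V_t=\min_{\mathcal C}(\hat R_n+tq)$. The function $q$ is $(2R+1)$-Lipschitz on $\mathcal C$, and $\hat R_n(\theta)\ge V_0+\frac\lambda2\|\theta-\hat\theta\|^2$. Therefore
$$V_0+tq(\hat\theta)-\frac{(2R+1)^2t^2}{2\lambda}\le V_t\le V_0+tq(\hat\theta).$$
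Taking $t=\min(\sqrt\epsilon,\lambda/4)$ shows that, for any two datasets and $0<\epsilon\le1$,
$$\sup_{r\in\mathcal R}\mathbb E|V_r(Z)-V_r(Z')|\le\epsilon\quad\Longrightarrow\quad\sup_{q\in\mathcal Q}\mathbb E|q(\hat\theta(Z))-q(\hat\theta(Z'))|\le C\sqrt\epsilon.\tag{9}$$
This proves (b). Now let $Z'$ be an independent copy of $Z$. Since $q$ is bounded on $\mathcal C$, Lemma 7 and (9) give
$$\sup_{q\in\mathcal Q}\operatorname{Var}q(\hat\theta(Z))\to0.\tag{10}$$
By (6), the same holds for block versions with fixed $k$.

For (c), let $\Gamma(\theta)$ be the covariance matrix of $(x_0^\top\theta,s_0)$. Take any $\theta_n\in\mathcal S$ along which $\Gamma(\theta_n)$ converges. Then $(x_0^\top\theta_n,s_0)$ converges to a Gaussian vector in law and in second moments, so its squared norm is uniformly integrable. It follows that
$$\sup_{\mathcal S}|R_{\rm test}-R^G_{\rm test}|\to0 .$$
Moreover, $R^G_{\rm test}$ is a fixed continuous function of $\Gamma(\theta)$. Each entry of $\Gamma$ is a constant or a bounded multiple of an element of $\mathcal Q$. So (b) implies (c).

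The 0–1 loss is bounded and continuous off $\{a=0\}$. The same argument therefore works on $\{\Gamma_{11}\ge c\}$ for any $c>0$. By the hypothesis in (c), by (10) and by (b), both estimators lie in such a set with probability tending to one in the iterated limit.

### C.4 Part (d)

Let $\tau=\tau_n(m)$ be the maximum in (S). The covariance operator of $(w_i)_{i\le n}$ has bounded norm, by (S) and Assumption 3. So does its block-diagonal part, uniformly in $k$.

A centered Gaussian matrix with at most $n$ rows and $p+1$ columns, whose entries have joint covariance $\preceq\sigma^2I$, has expected squared operator norm at most $C\sigma^2n$. To see this, add an independent Gaussian matrix that makes the entries i.i.d., and use Jensen's inequality. Hence the covariate matrices $G$ and $G'$ of $\mathbf G$ and $\mathbf G^{[k]}$ satisfy $\mathbb E\|G\|^2+\mathbb E\|G'\|^2\le Cn$.

Let $A$ be obtained by deleting the last $m$ indices of each block. On $A$, the two covariance operators $\Sigma,\Sigma'$ differ by at most $\tau$ in norm. Their square roots therefore differ by at most $\sqrt\tau$. Couple the Gaussian rows in $A$ through these square roots, so that their difference has covariance $\preceq\tau I$.

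Independently, use (T1) to couple the noise so that $\varepsilon_i\ne\varepsilon_i'$ with probability at most $\beta^\varepsilon_n(m)$ for $i\in A$. Extend both couplings to all indices by their conditional laws.

Let $S$ consist of $A^c$ and the indices at which the labels differ. The bounded density of the noise gives
$$\mathbb E|S|/n\le2m/k+\beta^\varepsilon_n(m)+C\sqrt\tau .$$
For every $\mathcal C$ in the ball of radius $R$ and every $r\in\mathcal R$,
$$\big|V_r(Z^G)-V_r((Z^G)^{[k]})\big|\le\frac R{\sqrt n}\Big(\|(G-G')_A\|+(\|G\|+\|G'\|)\sqrt{|S|/n}\Big).$$
The expectation of the right side tends to zero as $n$, then $k$, then $m$ tend to infinity. By (6), $V_r((Z^G)^{[k]})$ concentrates around its mean, so the conclusion does not depend on the coupling. The argument of Section C.3 now applies to $\mathbf G$. ∎

## D Proof of Theorem 3

The unconstrained minimizer is also the minimizer over the ball of radius $R$. Lemma 7, (9), (10) and Section C.4 all apply to this ball, since none of them uses Assumption 4.

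**Step 1: the fluctuations are delocalized.** Put $\bar\theta=\mathbb E\hat\theta$ and $\xi=\hat\theta-\bar\theta$. Let $\epsilon_n\to0$ be the supremum in (10). Then $\mathbb E\xi_j^2\le\epsilon_n$ for every $j$.

For any signs $\sigma_j$, the variable $\sum_j\sigma_j\xi_j^2$ is a constant plus a bounded multiple of some $q(\hat\theta)$. Its variance is thus at most $C\epsilon_n$. Averaging over independent random signs gives $\sum_j\operatorname{Var}(\xi_j^2)\le C\epsilon_n$. Consequently
$$\mathbb E\|\xi\|_\infty^4\le\sum_j\operatorname{Var}(\xi_j^2)+\epsilon_n\mathbb E\|\xi\|^2\le C\epsilon_n\to0 .$$
This proves the first assertion. It also applies to block versions with fixed $k$.

**Step 2: for independent blocks of fixed length, $\|\bar\theta\|_\infty\to0$.** Suppose instead that $\|\bar\theta\|_\infty\ge c>0$ along a subsequence. Pass to a further subsequence along which, for each $l$, the $l$-th largest absolute entry of $\bar\theta$ converges. The limits are square summable.

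Let $v$ keep the $j_n$ largest entries of $\bar\theta$ and set the others to zero. If $j_n\to\infty$ slowly enough, then $\|v\|\ge c$, $\|\bar\theta-v\|_\infty\to0$, and the following holds.

> (∗) For each $\epsilon>0$ and all large $n$, the vector $v$ is within Euclidean distance $\epsilon$ of a vector with a bounded number of nonzero entries.

By Step 1 there is $\delta_n\to0$ such that $\hat\theta-v\in\mathcal S(\delta_n)$ with probability tending to one. By (∗), $\sup_{\theta\in\mathcal S(\delta_n)}|v^\top\theta|\to0$. For $\theta\in\mathcal S(\delta_n)$, define
$$F_t(\theta)=\frac1n\sum_i\omega_i\ell\big(z_i^\top(\theta+tv)\big)+\frac\lambda2\|\theta\|^2,\qquad\Psi(t)=\Phi_\alpha(F_t),$$
where $\Phi_\alpha$ is taken over $\mathcal S(\delta_n)$. On the event above, $V\ge\min F_1+\lambda c^2/2-o(1)$. Also $0\le\min F_1\le F_1(0)$, which is bounded in $L^2$. Hence, by (7),
$$\mathbb EV\ge\mathbb E\Psi(1)-e_\alpha+\lambda c^2/2-o(1).\tag{11}$$
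By (T3), $\Psi$ is convex. Therefore
$$\Psi(1)\ge\Psi(0)+\Psi'(0)\ge V+\Psi'(0).\tag{12}$$

We claim that $\mathbb E\Psi'(0)\to0$ for fixed $\alpha$. In the notation of Lemma 9, with $B$ the block of $i$,
$$\Psi'(0)=\frac1n\sum_i\omega_i\,z_i^\top v\,\frac{M_i}Y,\qquad M_i=\big\langle\ell'(z_i^\top\theta)e^{-\alpha L_B(\theta;Z)}\big\rangle,\qquad|M_i|\le Y .$$
For an integer $D$,
$$\Big|\frac{M_i}Y-M_i\sum_{a<D}(1-Y)^a\Big|\le(1-Y)^D .$$
By (8), $\mathbb E(1-Y)^{2D}\to0$ as $D\to\infty$, uniformly in $n$ and $B$. By Cauchy–Schwarz, the contribution of this remainder is uniformly small for large $D$.

For fixed $D$, the remaining expectation is a finite linear combination of averages, over $\Theta$, of terms $\mathbb E[z_i^\top v\,f(\omega_B,Z_B\Theta)]$. Here $f$ is bounded and continuous, and $\Theta$ has at most $D$ columns in $\mathcal S(\delta_n)$. These terms tend to zero uniformly, by Lemma 8, (∗) and Assumption 3. This proves the claim.

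Now (11) and (12) give $\lambda c^2/2\le e_\alpha$ for every $\alpha$, which is a contradiction.

**Step 3: conclusion.** The Gaussian data also satisfy Assumption 6. Part (i) is trivial. For part (ii), Gaussian integration by parts bounds the expectation by $|\operatorname{Cov}(x_{ij},U)|$, which is the case $f(u)=u$ for the original data.

Fix $k$. By Steps 1 and 2, there is $\delta_n\to0$ such that the minimizers for $Z^{[k]}$ and $(Z^G)^{[k]}$ both lie in $\mathcal S(\delta_n)$ with probability tending to one. On that event they equal the minimizers over $\mathcal S(\delta_n)$. Lemma 9, (6) and (9) show that their training risks and $\mathcal Q$-statistics differ by $o(1)$ in $L^1$. Lemma 7, (6) and (9), applied on the ball, compare $Z$ with $Z^{[k]}$. Together these prove (a) and (b).

Applying (b) to the coordinates of $\theta$ gives $\|\mathbb E\hat\theta(\mathbf X)\|_\infty\to0$. By Step 1, $\hat\theta(\mathbf X)\in\mathcal S(\delta'_n)$ with probability tending to one, for some $\delta'_n\to0$. Test risks are bounded on the ball, so Sections C.3 and C.4 give (c) and (d). ∎

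## E Proof of Theorem 4

Let $\bar z=n^{-1}\sum_iz_i$. The inequalities $0\le\ell(t)-\log2+t/2\le t^2/8$ give
$$\log2-\frac{\|\bar z\|^2}{8\lambda}\le\min_{\mathbb R^p}\hat R_n\le\log2-\frac{\|\bar z\|^2}{8\lambda+2\|Z\|^2/n}.\tag{13}$$
The upper bound is witnessed by a multiple of $\bar z$, with coefficient at most $1/(2\lambda)$.

Let $\theta^*$ be a unit vector with $\|\theta^*\|_\infty=O(p^{-1/2})$. Let $s\sim\mathcal N(0,1)$ and $a=\mathbb E[s\tanh(s/2)]$. In the logistic model with i.i.d. $\mathcal N(0,I)$ rows, $\mathbb Ez_i=a\theta^*$. Hence, in probability, $\|\bar z\|^2\to\kappa+a^2$ and $\|Z\|^2/n\to(1+\sqrt\kappa)^2$. Also $\|\bar z\|_\infty=O_{\mathbb P}(\sqrt{\log n/n})$, so for large $\lambda$ the witness lies in $\mathcal S_p$ with probability tending to one. Over both $\mathcal S_p$ and $\mathbb R^p$, we conclude that
$$V(\mathbf G)=\log2-\frac{\kappa+a^2}{8\lambda}+O(\lambda^{-2})+o_{\mathbb P}(1).\tag{14}$$
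For $\theta^*=0$ the same holds with $a=0$. Since $0\le V\le\log2$, estimates in probability suffice below.

### E.1 Strong mixing

**Construction.** Let $s_i$ be i.i.d. $\mathcal N(0,1)$, let $\varepsilon_i$ be i.i.d. logistic, and put
$$x_i=s_i\theta^*+\operatorname{sgn}(s_i)\,u_i .$$
The vectors $u_i\in(\theta^*)^\perp$ are independent of all scores and noise variables, and are built as follows. "Gaussian vector" means standard Gaussian in $(\theta^*)^\perp$. Set
$$L=\lfloor n^{2/3}\rfloor,\qquad d=\lfloor n^{1/4}\rfloor,\qquad\pi=n^{-1/8},\qquad\eta=n^{-1/12}.$$

Divide the first $dL$ indices into $d$ *early slots* of length $L$, and the last $dL$ indices into $d$ *late slots*. On the remaining $n'=n-o(n)$ *middle* indices, the $u_i$ are i.i.d. Gaussian vectors. Put $\xi=(n')^{-1/2}\sum_{\rm middle}u_i$.

Give each slot $l$ an independent Gaussian vector $c_l$ and an independent $\gamma_l\sim\mathcal N(0,1)$. Call the slot *active* if $\gamma_l$ exceeds its upper $\pi$-quantile. Choose an early slot $J$ and a late slot $J'$, uniformly and independently. Given this choice, condition both slots to be active, and redefine
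$$c_{J'}=\sqrt{1-\eta^2}\,c_J+\eta\xi .$$
In an active slot $l$, every $u_i$ equals $c_l$. In an inactive slot, the $u_i$ are fresh independent Gaussian vectors.

Each $x_i$ has law $\mathcal N(0,I)$, and the independent signs of the $s_i$ make the rows uncorrelated. A bounded window meets an active slot with probability $O(\pi+1/d)$. Otherwise its rows are i.i.d. Gaussian, so Assumption 4 holds.

**Mixing.** We use the following inequality, a Gaussian relative of the bound of Dembo, Kagan and Shepp (2001). If $\Gamma$ is a standard Gaussian vector and $P_1,\dots,P_d$ are orthogonal projections with $d^{-1}\sum_jP_j\preceq\epsilon I$, then
$$\frac1d\sum_j\operatorname{Var}\big(\mathbb E[f(\Gamma)\mid P_j\Gamma]\big)\le\epsilon\operatorname{Var}f(\Gamma).\tag{15}$$
Indeed, on the Hermite chaos of order $l\ge1$, conditional expectation acts as $P_j^{\otimes l}\preceq P_j\otimes I^{\otimes(l-1)}$.

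Fix a cut. If it splits a slot, replace the $u_i$ in that slot by fresh Gaussian vectors. This changes the data with probability at most $\pi+1/d$, and so changes the mixing coefficient by $o(1)$.

Suppose first that the past contains no complete late slot. Let $\xi_-$ be the part of the sum $\xi$ that lies in the past, and put $m_j=\sqrt{1-\eta^2}\,c_j+\eta\xi_-$ for early slots $j$. Given $(J,\gamma_J,m_J)$, the past and the future are independent. This includes the case where slot $J$ lies in the future, because then $\xi_-=0$ and $m_J$ determines $c_J$.

Let $Q$ be the law of the past and of the early-slot variables when no slot is conditioned to be active. Under $Q$, these variables, including scores and noise, are functions of one standard Gaussian vector $\Gamma$. Given $J=j$, their true law is $Q$ conditioned on slot $j$ being active. Thus, for a past event $A$ and a future event $B$,
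$$|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|^2\le\mathbb E\big(\mathbb P(A\mid J,\gamma_J,m_J)-Q(A)\big)^2\le\frac1{\pi d}\sum_j\operatorname{Var}_Q\big(Q(A\mid\gamma_j,m_j)\big).$$

The pair $(\gamma_j,m_j)$ is equivalent to a projection $P_j\Gamma$. Here $P_j$ is the direct sum of the projection onto the coordinate $\gamma_j$ and of $v_jv_j^\top\otimes I$, where
$$v_j=\sqrt{1-\eta_0^2}\,e_j+\eta_0e,\qquad0\le\eta_0\le\eta .$$
The vector $e_j$ selects $c_j$, and $e$ is a unit vector that does not depend on $j$. Since $v_jv_j^\top\preceq2e_je_j^\top+2\eta^2ee^\top$, inequality (15) applies with $\epsilon=2(1/d+\eta^2)$. The resulting bound is $2(1/d+\eta^2)/\pi\to0$.

In the remaining case, the future consists of late-slot rows only. Exchange the roles of past and future, and use $J'$ and $m_j=c_j$. Given $J'$, the vector $c_{J'}$ is Gaussian and independent of the other late-slot variables, so the same argument applies. Hence $\alpha_n(0)\to0$.

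**The risk.** Put $\tau_i=y_i\operatorname{sgn}(s_i)$ and $\rho=\mathbb E\tau_i=\mathbb E|\tanh(s/2)|\in(0,1)$. Then $z_i=y_is_i\theta^*+\tau_iu_i$. It suffices to consider $\theta$ of bounded norm.

With probability tending to one, each value of $\tau_i$ occurs at least $c_0L$ times in each of the slots $J$ and $J'$, for some $c_0>0$. Since $\ell(t)+\ell(-t)\ge|t|$, these two slots contribute to $\hat R_n$ at least
$$\frac{c_0L}n\big(|c_J^\top\theta|+|c_{J'}^\top\theta|\big)-o_{\mathbb P}(1)\ \ge\ \frac{c_0L\eta}n|\xi^\top\theta|-o_{\mathbb P}(1).$$
The middle rows contribute at least
$$\frac{n'}n\log2-\frac12\bar z_0^\top\theta-\frac{\rho\sqrt{n'}}{2n}\,\xi^\top\theta,\qquad\text{where}\quad\bar z_0=\frac1n\sum_{\rm middle}(z_i-\rho u_i).$$
Because $L\eta/\sqrt n\to\infty$, the first contribution absorbs the term in $\xi^\top\theta$. Also $\|\bar z_0\|^2\to a^2+\kappa(1-\rho^2)$ in probability. Therefore
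$$V(\mathbf X)\ge\log2-\frac{a^2+\kappa(1-\rho^2)}{8\lambda}-o_{\mathbb P}(1).$$
By (14), this exceeds $V(\mathbf G)$ by at least $\kappa\rho^2/(8\lambda)-O(\lambda^{-2})-o_{\mathbb P}(1)$.

### E.2 Growing blocks

Take $\theta^*=0$ and $D=\lfloor\sqrt{k_n}\rfloor$, where $k_n\le n$. For each block, draw $D$ independent $\mathcal N(0,I)$ vectors. Each row of the block picks one of them uniformly and multiplies it by an independent random sign $\sigma_i$. The rows are uncorrelated with law $\mathcal N(0,I)$.

Given the choices and the signs, $\sum_ix_i^\top\theta_i$ is centered Gaussian with variance
$$\sum_i\|\theta_i\|^2+\sum_{i\ne j}\sigma_i\sigma_j\mathbf 1\{i,j\text{ pick the same vector}\}\,\theta_i^\top\theta_j .$$
The second sum has mean zero and variance at most $2(\sum_i\|\theta_i\|^2)^2/D$. This proves the uniform Gaussian approximation.

Let $\mathsf H$ be the binary entropy, so that $\mathsf H(u)\ge4u(1-u)\log2$. Consider a group of $N\ge1$ rows that share a vector, and let $\bar\sigma$ be the average of their signs $y_i\sigma_i$. For every $\theta$, their total loss is at least
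$$N\,\mathsf H\big(\tfrac{1+\bar\sigma}2\big)\ge(N-N\bar\sigma^2)\log2,\qquad\text{and}\qquad\mathbb E[N\bar\sigma^2\mid N]=1 .$$
There are at most $D\lceil n/k_n\rceil=o(n)$ groups. Hence $\mathbb EV(\mathbf X)\to\log2$, which differs from (14) for large $\lambda$.

### E.3 No constraint

Let $x'\sim\mathcal N(0,I_{p-1})$, and let $s=x'^\top\theta^*$ for a unit vector $\theta^*$ with equal entries. Put
$$b^2=\mathbb E(\tanh(s/2)-as)^2>0,\qquad x=\Big(\frac{\tanh(s/2)-as}b,\ x'\Big).$$
The signal is $(0,\theta^*)$. The vector $x$ is centered, isotropic and sub-Gaussian. Its only non-Gaussian coordinate has vanishing weight on $\mathcal S(\delta_n)$, so Assumption 6(i) holds.

Now $\mathbb Ez=(b,a\theta^*)$. Hence $\|\bar z\|^2\to\kappa+a^2+b^2$ in probability, and $\|Z\|^2/n\le(2+\sqrt\kappa)^2+o_{\mathbb P}(1)$. By (13) and (14),
$$V(\mathbf G)-V(\mathbf X)\ge b^2/(8\lambda)-O(\lambda^{-2})-o_{\mathbb P}(1).$$

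### E.4 Full covariance

Take $s_i=0$, and shift the noise so that $\mathbb P(y_i=1)=3/4$. Let $\epsilon=n^{-1/2}$. With probability $\epsilon$, all rows equal one common $\mathcal N(0,I)$ vector. Otherwise they are i.i.d. $\mathcal N(0,I)$.

The data are within total variation distance $\epsilon$ of i.i.d. data, so Assumptions 1(i) and 4 hold. By (13), $V(\mathbf X)\ge\log2-\kappa/(8\lambda)-o_{\mathbb P}(1)$.

The rows of $\mathbf G$ are $\sqrt{1-\epsilon}\,g_i+\sqrt\epsilon\,u$, with independent standard Gaussian vectors $g_i$ and $u$. Take
$$\theta=\frac{(\log3)\,u}{\sqrt\epsilon\,\|u\|^2}.$$
This vector has vanishing norm and lies in $\mathcal S_p$ with probability tending to one. It acts as the intercept $\log3$, so $V(\mathbf G)\le\mathsf H(3/4)+o_{\mathbb P}(1)$. Since $\mathsf H(3/4)<\log2$, universality fails for large $\lambda$. ∎

## F Proof of Corollary 5

Assumptions 1–3 and condition (S) hold for the augmentation models by block independence. They hold for the autoregression because $\|A\|\le\rho$ and $x_t=\sum_{j\ge0}A^j\zeta_{t-j}$. It remains to check Assumption 6.

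Condition on the transformations, if there are any. In every model, a $k$-projection has the form $U=\sum_{t,l}v_{tl}\zeta_{tl}$, with $\sum_{t,l} v_{tl}^2=O(1)$ and $\max_{t,l}|v_{tl}|\to0$ uniformly. The same is true for the test point.

**Assumption 6(ii).** Independence and centering give, for 1-Lipschitz $f$,
$$|\mathbb E[\zeta_{tl}f(U)]|=\big|\mathbb E\big[\zeta_{tl}\big(f(U)-f(U-v_{tl}\zeta_{tl})\big)\big]\big|\le|v_{tl}|\,\mathbb E\zeta_{tl}^2 .$$
Each $x_{ij}$ is a linear combination of the $\zeta_{tl}$ whose coefficients have bounded absolute sum. So Assumption 6(ii) holds.

**Assumption 6(i).** Uniform integrability gives Lindeberg's condition. Thus $U$ is conditionally asymptotically Gaussian. This settles the autoregression and the test point. For augmentation, we must also show that the conditional variance concentrates.

Blocks are independent, so consider one block. The conditional variance is $v^\top\Lambda v$, where $\Lambda=\operatorname{Cov}\zeta_1$ is diagonal and $v=c\theta^*+\sum_i\phi_i^\top\theta_i$ with $c$ bounded. By (T2), it suffices to vary a single transformation $\phi$. Write $v=v'+\phi^\top\theta$. Up to a constant, the variance is
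$$\theta^\top\phi\Lambda\phi^\top\theta+2v'^\top\Lambda\phi^\top\theta .$$

For sign flipping and cropping, this is a constant plus $\sum_lb_l\phi_{ll}$, where $\sum_lb_l^2\le C\|\theta\|_\infty^2$. Its variance is at most $\sum_lb_l^2$, both for independent signs and for sampling without replacement.

For permutations, the first term is constant. Put $b=2\Lambda v'$. The second term is a sum over groups $g$ of independent linear permutation statistics. By the variance formula for such statistics, a group with $|g|\ge2$ contributes at most
$$\frac{\|b_g\|^2\|\theta_g\|^2}{|g|-1}\le2\|b_g\|^2\|\theta\|_\infty^2 .$$
In all three cases the total variance is $O(\|\theta\|_\infty^2)\to0$. Assumption 6(i) follows, and Theorem 3 applies. ∎
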